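\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fi}{F_\infty}
\newcommand{\Oi}{\cO_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\bg}{\overline{\Gamma}}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}

\begin{document}

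\title[Hyperelliptic modular curves and commutators]
{Hyperelliptic modular curves over function fields and commutators of quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Papikian's finiteness and classification
theorem for hyperelliptic modular curves of $\cD$-elliptic sheaves
over $\F_q(T)$. It uses the dual graph at infinity and the degrees of
commutators of $2\times 2$ matrices. The classification, originally
proved for odd $q$, is obtained for all $q\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Ogg \cite{Ogg} found all the levels $N$ for which $X_0(N)$ is
hyperelliptic. The same question was answered for Shimura curves over
$\Q$ by Michon \cite{Michon} and Ogg \cite{Ogg2}, and for Drinfeld
modular curves by Schweizer \cite{Schweizer}. Over $\F_q(T)$ the role
of Shimura curves is played by the modular curves of $\cD$-elliptic
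sheaves of Laumon, Rapoport and Stuhler \cite{LRS}. Papikian
\cite{PapHyp} showed that for each $q$ only finitely many of them are
hyperelliptic, and listed these for odd $q$. His proof adapts Ogg's
method. A count of supersingular points and the group of Atkin-Lehner
involutions leave a few candidates. These are settled by determining
automorphism groups, expressing the numbers of fixed points of the
involutions through class numbers, and computing with elliptic curves
over $\F_q$.

In this note we prove Papikian's theorem without any of these steps
(Theorem \ref{thm-main}). The idea is as follows. The dual graph at
infinity of a hyperelliptic curve folds onto a tree. Above an end of
that tree one finds two non-commuting units $\alpha,\beta$ of the
quaternion order whose matrices have entries of small degree. The
discriminant of the algebra divides the non-zero polynomial
$\det(\alpha\beta-\beta\alpha)$, so it has small degree too. When the
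discriminant has degree $3$, the same element
$\alpha\beta-\beta\alpha$ induces the hyperelliptic involution. The
characteristic plays no part in the argument, which therefore extends
the classification to even $q\geq 4$.

\section{Notation}

Put $A=\F_q[T]$ and $F=\F_q(T)$. The completion of $F$ at infinity is
$\Fi=\F_q((\pi))$, where $\pi=1/T$, and $\Oi=\F_q[[\pi]]$. We extend
the degree of polynomials to $\Fi$ by $\deg=-\ord_\infty$; thus
$\deg(0)=-\infty$. A finite place $x$ of $F$ corresponds to a prime
ideal $\fp_x$ of $A$, and $q_x=q^{\deg(x)}$.

Throughout, $D$ is a quaternion division algebra over $F$ with a fixed
isomorphism $D\otimes_F\Fi\cong\M_2(\Fi)$, under which the reduced
trace $\Tr$ and norm $\Nr$ become the trace and determinant. The
ramified places of $D$ form a non-empty set $R$ of even cardinality,
which determines $D$. We write $\fr=\prod_{x\in R}\fp_x$. Note that
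$\deg(\fr)\geq 2$, and that $\deg(\fr)=3$ exactly when $R$ consists of
a place of degree $1$ and a place of degree $2$. Put $\wp(R)=1$ if all
places in $R$ have odd degree, and $\wp(R)=0$ otherwise. Let $\La$ be
a maximal $A$-order of $D$, let $\G=\La^\times$, and let
$\bg=\G/\F_q^\times$ be the image of $\G$ in $\PGL_2(\Fi)$. The
elements of $\G$ have determinant in $\F_q^\times$.

Graphs may have multiple edges, and $b_1$ denotes the first Betti
number. Let $\cT$ be the Bruhat-Tits tree of $\PGL_2(\Fi)$, with
distance function $d$. Its vertices are the homothety classes of
$\Oi$-lattices $L\subset\Fi^2$, and the $q+1$ neighbours of $[L]$ are
given by the sublattices of index $q$ in $L$.

\section{Preliminaries}

For a discrete cocompact subgroup $\Delta\subset\PGL_2(\Fi)$, let
$X_\Delta$ be the quotient of the Drinfeld half-plane by $\Delta$. It
is a smooth, projective, geometrically irreducible curve over $\Fi$.
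The group $\bg$ is discrete and cocompact, and $X^R:=X_{\bg}$ is the
modular curve of $\cD$-elliptic sheaves; cf. \cite[\S3]{PapHyp}.

\begin{thm}[Mumford, Kurihara]\label{thm-MK}
The genus of $X_\Delta$ is the first Betti number of the topological
quotient $\Delta\bs\cT$. If no non-trivial element of $\Delta$ maps an
edge of $\cT$ to itself, then $X_\Delta$ has a regular semistable
model over $\Oi$ whose special fibre consists of projective lines over
$\F_q$ and has dual graph $\Delta\bs\cT$.
\end{thm}
\begin{proof}
See \cite[Prop. 3.2]{Kurihara}; cf. \cite[\S2.5]{PapLocal}.
\end{proof}

\begin{thm}\label{thm-genus}
The curve $X^R$ has genus
$$
g=1+\frac{1}{q^2-1}\prod_{x\in R}(q_x-1)-\frac{q}{q+1}\,2^{\#R-1}\wp(R).
$$
\end{thm}
\begin{proof}
See \cite[Thm. 5.4]{PapGenus}.
\end{proof}

Only three values will be used: $g=0$ if $\deg(\fr)=2$; $g=q$ if
$\deg(\fr)=3$; and $g=0$ if $q=4$ and $R$ consists of four places of
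degree $1$.

\medskip

If $\gamma\in\G$ and $v=[L]$, then the elementary divisors of $\gamma$
with respect to $L$ are $\pi^{-k},\pi^k$ for some $k\geq 0$, and
$d(v,\gamma v)=2k$. So in any basis of $L$,
\begin{equation}\label{eq-entries}
\text{the entries of $\gamma$ have degree at most } d(v,\gamma v)/2.
\end{equation}
Since $d(v,\gamma v)$ is even, $\G$ acts without inversions, and the
finite graph $G:=\G\bs\cT$ has no loops. Its vertices of degree $1$
are called \textit{terminal}. For a subgraph $Z\subset G$, let $t(Z)$
be the number of terminal vertices of $G$ lying in $Z$. The following
description of $G$ is known \cite[\S5]{PapLocal}; we recall the proof.

\begin{lem}\label{lem-G}
The edges of $\cT$ have trivial stabilizers in $\bg$. A vertex of
$\cT$ either has trivial stabilizer and maps to a vertex of degree
$q+1$ in $G$, or has stabilizer of order $q+1$ and maps to a terminal
vertex. Moreover, $t(G)=2^{\#R-1}\wp(R)$.
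\end{lem}
\begin{proof}
The stabilizer of $[L]$ in $\G$ is the unit group of
$\La\cap\End_{\Oi}(L)$. This ring is discrete and compact, hence a
finite subfield of $D$, hence $\F_q$ or $\F_{q^2}$. In the second case
$\F_{q^2}^\times/\F_q^\times$ permutes the lines of $L/\pi L$ simply
transitively. This proves the first two claims.

For each $\F_q$-embedding $\F_{q^2}\to\La$, the finite group
$\F_{q^2}^\times$ fixes a vertex, and only one since it fixes no edge.
Each vertex with non-trivial stabilizer arises from two embeddings,
which are not $\G$-conjugate because the stabilizer is abelian. Thus
$2t(G)$ is the number of $\G$-conjugacy classes of $A$-embeddings of
$\F_{q^2}[T]$ into $\La$. This order is maximal and has class number
one. By Eichler's formula \cite[pp. 92--94]{Vigneras}, the number of
classes is $2^{\#R}$ if every $x\in R$ is inert in $\F_{q^2}F$, that
is, has odd degree, and is $0$ otherwise.
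\end{proof}

Choose a spanning tree $S$ of $G$ and lift it to a subtree of $\cT$,
writing $\tilde v$ for the lift of a vertex $v$. For each edge $e$
outside $S$, with ends $a,b$ in either order, choose $\gamma_e\in\G$
such that an edge above $e$ joins $\tilde a$ to $\gamma_e\tilde b$. As
the edge stabilizers are trivial, the structure theorem for groups
acting on trees \cite[I.5.4]{Serre} says:
\begin{equation}\label{eq-free}
\begin{gathered}
\text{$\bg$ is the free product of the groups
$\langle\gamma_e\rangle\cong\Z$, $e\notin S$,}\\
\text{and the stabilizers of the vertices $\tilde a$, $a$ terminal.}
\end{gathered}
\end{equation}
Non-trivial elements of different free factors do not commute.

\medskip

A curve of genus at least $2$ is \textit{hyperelliptic} if it becomes
a double cover of $\PP^1$ over an algebraic closure of the ground
field. The covering involution $\sigma$ is then defined over the
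ground field \cite[\S5]{LK}. It acts as $-1$ on the Jacobian, since
the divisors $P+\sigma P$ are all linearly equivalent.

Suppose $X^R$ is hyperelliptic. Let $H$ be the graph obtained from $G$
by repeatedly deleting a vertex of degree $1$ and its edge, until all
degrees are at least $2$. In the model of Theorem \ref{thm-MK} each
deletion is the contraction of an exceptional curve. So $H$ is the
dual graph of the minimal regular model, and $\sigma$ acts on $H$.
Call an edge of $H$ \textit{vertical} if it joins some $v$ to
$\sigma v$. Let $Y$ be the graph formed by the $\sigma$-orbits of the
vertices and of the non-vertical edges of $H$. The next lemma is the
familiar description of a hyperelliptic graph; cf. \cite{BN}.

\begin{lem}\label{lem-Y}
The graph $Y$ is a tree. If a vertex $v$ of $H$ lies above a vertex of
degree at most $1$ in $Y$, then $v$ has at most two distinct
neighbours in $H$, and $\sigma v$ is equal or adjacent to $v$.
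\end{lem}
\begin{proof}
The group $H_1(H,\Z)$ is canonically the character group of the toric
part of the reduction of the Jacobian \cite[9.2/8, 9.5/4]{BLR}, so
$\sigma$ acts on it as $-1$. Hence the topological quotient satisfies
$H_1(H/\sigma,\Q)=H_1(H,\Q)^\sigma=0$. The graph $Y$ is connected and
embeds in $H/\sigma$, so it is a tree.

The non-vertical edges meeting $\{v,\sigma v\}$ form at most one
orbit. If $\sigma v=v$, there are no other edges at $v$, so $v$ has
degree at most $2$. If $\sigma v\neq v$, at most one edge at $v$ is
non-vertical. The other edges at $v$, of which there is at least one,
end at $\sigma v$.
\end{proof}

\section{Main result}

\begin{thm}\label{thm-main}\hfill
\begin{enumerate}
\item If $X^R$ is hyperelliptic, then $\deg(\fr)\leq 4$ when
$q\geq 3$, and $\deg(\fr)\leq 16$ when $q=2$. In particular, for each
$q$ only finitely many of the curves $X^R$ are hyperelliptic.
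\item Let $q\geq 3$. Then $X^R$ is hyperelliptic precisely when $R$
consists of a place of degree $1$ and a place of degree $2$.
\end{enumerate}
\end{thm}

The finiteness in (1), and (2) for odd $q$, make up
\cite[Thm. 4.1]{PapHyp}. Our proof rests on the following standard
fact, which underlies the definition of the reduced discriminant; cf.
\cite[\S15.4]{Voight}. It prevents two non-commuting elements of $\G$
from both moving a vertex a short distance, much as J{\o}rgensen's
inequality \cite{Jorgensen} and the Margulis lemma do for Kleinian
groups.

\begin{lem}\label{lem-comm}
Let $\alpha,\beta,\gamma\in\La$ and $\mu=\alpha\beta-\beta\alpha$.
Then $\Nr(\mu)$ and $\Tr(\mu\gamma)$ lie in $\fr$. In particular, if
$\alpha\beta\neq\beta\alpha$, then $\deg(\fr)\leq\deg\Nr(\mu)$.
\end{lem}
\begin{proof}
For $x\in R$, the completion $\La_x$ has a unique maximal ideal $\fP$,
and $\La_x/\fP$ is a finite field \cite[II.1]{Vigneras}. It is
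commutative, so $\mu$ and $\mu\gamma$ lie in $\fP$. The canonical
involution preserves $\fP$, so their norms and traces lie in
$\fP\cap A=\fp_x$. Finally, $\mu\neq 0$ implies $\Nr(\mu)\neq 0$,
because $D$ is a division algebra.
\end{proof}

\begin{prop}\label{prop-small}
Let $Z$ be a subgraph of $G$, all of whose vertices can be joined to
one vertex $v$ by paths in $Z$ of length at most $\rho$. If
$b_1(Z)+t(Z)\geq 2$, then $\deg(\fr)\leq 4\rho$.
\end{prop}
\begin{proof}
Take a spanning tree of $Z$ made of shortest paths from $v$, and
extend it to a spanning tree $S$ of $G$. The edges and terminal
vertices of $Z$ contribute $b_1(Z)+t(Z)$ factors to \eqref{eq-free}. A
generator of such a factor moves $\tilde v$ by at most $2\rho+1$,
hence by at most $2\rho$, the distance being even. Let
$\alpha,\beta\in\G$ represent generators of two of these factors. They
do not commute, and by \eqref{eq-entries} their entries in a common
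basis have degree at most $\rho$. Thus
$\deg(\fr)\leq\deg\det(\alpha\beta-\beta\alpha)\leq 4\rho$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm-main}]
Assume that $X^R$ is hyperelliptic and $\deg(\fr)\geq 5$. Let $v$ be a
non-terminal vertex of $G$ with $m$ distinct neighbours. The $q+1$
edges at $v$ form a subgraph $Z$ with $b_1(Z)=q+1-m$. Proposition
\ref{prop-small} with $\rho=1$ gives $m-t(Z)\geq q$. In other words,
every non-terminal vertex has at least $q\geq 2$ distinct non-terminal
neighbours. Therefore $H$ is obtained from $G$ by deleting only the
terminal vertices, and every vertex of $H$ has at least $q$ distinct
neighbours in $H$. For $q\geq 3$ this contradicts Lemma \ref{lem-Y}.

For $q=2$ we look a little further from the ends of $Y$. All degrees
in $Y$ are at most $3$. Root $Y$ at a vertex of degree at most $1$, so
that each vertex has at most two children. Let $H_y$ be the subgraph
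of $H$ induced on the vertices above $y$ and its descendants. As $H$
has at least three vertices, we may choose $y$ farthest from the root
such that $H_y$ has $N\geq 3$ vertices. The vertex $y$ and each of the
at most two branches below it contribute at most two vertices, so
$N\leq 6$. The graph $H_y$ is connected: the vertices above a
childless descendant of $y$ are equal or adjacent by Lemma
\ref{lem-Y}, and every vertex of $H_y$ is joined to one of them by
lifting a path from $Y$.

Let $Z$ be $H_y$ together with the adjacent terminal vertices and
their edges. At most two edges of $H$ leave $H_y$, namely those above
the edge from $y$ to its parent. If $H_y$ has $E$ edges, then summing
degrees gives $3N\leq 2E+t(Z)+2$. Since $b_1(Z)=E-N+1$, this reads
$$
2b_1(Z)+t(Z)\geq N\geq 3,
$$
so $b_1(Z)+t(Z)\geq 2$. A connected graph with at most six vertices
has a vertex within distance $3$ of all the others. Hence Proposition
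\ref{prop-small} applies to $Z$ with $\rho=4$, and
$\deg(\fr)\leq 16$.
\end{proof}

For elements coming from parallel edges there is a sharper estimate.
It settles both of the remaining degrees, $3$ and $4$.

\begin{lem}\label{lem-parallel}
Let $u,v$ be adjacent vertices of $\cT$, and suppose that
$\alpha_1,\alpha_2,\alpha_3\in\G$, not necessarily distinct, map $u$
to neighbours of $v$. Then $\mu=\alpha_1\alpha_2-\alpha_2\alpha_1$
satisfies
$$
\deg\Nr(\mu)\leq 3,\qquad \deg\Tr(\mu\alpha_3)\leq 2.
$$
Consequently, if two vertices of $G$ are joined by three or more
edges, then $\deg(\fr)\leq 3$.
\end{lem}
\begin{proof}
Choose a basis in which $v$ and $u$ are the classes of
$L=\Oi\oplus\Oi$ and $L'=\Oi\oplus\pi\Oi$. The lattice $\alpha_iL'$ is
homothetic to a sublattice of index $q$ in $L$, and equals it because
$\det(\alpha_i)$ is a unit. So the first column of $\alpha_i$ has
entries in $\Oi$, and the second in $\pi^{-1}\Oi$. Subtracting scalar
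matrices from the $\alpha_i$ changes neither $\mu$ nor
$\Tr(\mu\alpha_3)$, so we may replace $\alpha_i$ by
$$
\begin{pmatrix} a_i & b_i\\ c_i & 0\end{pmatrix},\qquad
\deg(a_i)\leq 1,\quad \deg(b_i)\leq 1,\quad \deg(c_i)\leq 0.
$$
Then $\mu=\left(\begin{smallmatrix} a & b\\ c & -a\end{smallmatrix}\right)$, where
$$
a=b_1c_2-b_2c_1,\qquad b=a_1b_2-a_2b_1,\qquad c=a_2c_1-a_1c_2
$$
have degrees at most $1$, $2$, $1$, respectively. The two bounds
follow from $\Nr(\mu)=-a^2-bc$ and $\Tr(\mu\alpha_3)=aa_3+bc_3+cb_3$.

Given three edges of $G$ with the same ends, choose $S$ to contain one
of them. By \eqref{eq-free}, the other two, oriented alike, give
non-commuting elements $\alpha_1,\alpha_2$ as above. Now apply Lemma
\ref{lem-comm}.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm-main}]
If $\deg(\fr)=2$, then $g=0$. In view of part (1), it remains to show
that $X^R$ is hyperelliptic when $\deg(\fr)=3$, and is not when
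$\deg(\fr)=4$.

Let $\deg(\fr)=3$. Then $\wp(R)=0$, so $G$ is $(q+1)$-regular, and
$b_1(G)=g=q$. Hence $G$ consists of two vertices joined by $q+1$
edges. By \eqref{eq-free}, there are adjacent vertices $u,v$ of $\cT$
and elements $\gamma_1,\dots,\gamma_q\in\G$ which map $u$ to
neighbours of $v$ and freely generate $\bg$. Put
$$
\mu=\gamma_1\gamma_2-\gamma_2\gamma_1\in D^\times.
$$
By Lemmas \ref{lem-comm} and \ref{lem-parallel}, $\Tr(\mu\gamma_i)$
lies in $\fr$ and has degree at most $2$, so it is zero. Also
$\Tr(\mu)=0$. A $2\times 2$ matrix of trace zero has scalar square, so
in $\PGL_2(\Fi)$ we have
$$
\mu^2=(\mu\gamma_i)^2=1,\qquad\text{and hence}\qquad
\mu\gamma_i\mu^{-1}=\gamma_i^{-1}.
$$
Thus the group $\Delta=\langle\mu,\mu\gamma_1,\dots,\mu\gamma_q\rangle$
contains $\bg$ with index at most $2$. Each of its generators has
finite order, so fixes a vertex of the barycentric subdivision of
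$\cT$. It follows that $\Delta\bs\cT$ is a tree
\cite[I.5.4, Cor. 1]{Serre}, and $X_\Delta$ has genus $0$ by Theorem
\ref{thm-MK}. The map $X^R\to X_\Delta$ has degree at most $2$ and
$g=q\geq 2$, so $X^R$ is hyperelliptic.

Now let $\deg(\fr)=4$, and assume that $X^R$ is hyperelliptic. Let $H$
have $N$ vertices and $E$ edges, and let the tree $Y$ have $n$
vertices. There are at most $2(n-1)$ non-vertical edges. There are
$N-n$ pairs $\{v,\sigma v\}$ with $v\neq\sigma v$, and by Lemma
\ref{lem-parallel} each is joined by at most two edges. Therefore
$$
E\leq 2(n-1)+2(N-n)=2N-2.
$$
As $E-N+1=g\geq 2$, this forces $N\geq 3$. Every vertex of $H$ has
degree $q+1$ in $G$, so $(q+1)N-2E$ edges of $G$ leave $H$. They lead
into disjoint trees, each containing a terminal vertex. By Lemma
\ref{lem-G},
$$
2^{\#R-1}\geq t(G)\geq (q+1)N-2E\geq (q-3)N+4\geq 3q-5.
$$
Since $q\geq 3$, this excludes $\#R=2$. So $R$ consists of four finite
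places of degree $1$, which requires $q\geq 4$, and $8\geq 3q-5$ gives
$q=4$. But then $g=0$, a contradiction.
\end{proof}

\begin{rem}
The use of $\alpha\beta-\beta\alpha$ as an involution inverting both
$\alpha$ and $\beta$ is a classical device for two-generator Kleinian
groups, associated with J{\o}rgensen. The proof above exhibits $\bg$,
for $\deg(\fr)=3$, as a Whittaker group; cf. \cite[Ch. IX]{GvdP}. That
part of the proof also holds for $q=2$. The classification itself does
not: if $q=2$ and $R$ consists of two places of degrees $1$ and $3$,
then $X^R$ has genus $2$ and so is hyperelliptic.
\end{rem}

\end{document}
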